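\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Expansion law in the cosmology of an asymptotically free scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cosmology, dark energy, scalar field, asymptotic freedom}
\pacs{98.80.-k, 98.80.Cq, 04.20.-q}

\begin{abstract}
We determine the late-time expansion of a Robertson-Walker universe driven by a Halpern-Huang scalar field whose cutoff is the inverse radius. Numerical work has suggested that the radius grows like $\exp t^{1-p}$. We prove that this does not happen for renormalization-group eigenvalues $0<b<2$, where it was proposed: in an open universe the radius can grow only linearly, and in a flat or closed one it cannot tend to infinity. For superpositions that reach higher eigenvalues we derive the expansion law, without time averaging and without assuming a small initial field. The law $\exp t^{1-p}$ holds if and only if the spectrum ends at $b=8$, with weight asymptotically proportional to $x^{4p/(1-p)}$ within a distance $x$ of the end. Every $0<p<1$ is attained by a potential that is asymptotically free and breaks the symmetry near the big bang. The exponent is independent of the initial data.
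\end{abstract}
\maketitle

A scalar field can play the part of a cosmological constant that decays with time, and is thus a candidate for both ``dark energy'' and ``cosmic inflation''. Huang, Low and Tung (HLT) [1] proposed a model in which the potential is not freely chosen, but comes from the renormalization group (RG). They used the asymptotically free potentials of Halpern and Huang (HH) [2], and tied the cutoff to the radius $a$ of the universe. From numerical solutions they concluded that the Hubble parameter decays on average like $t^{-p}$, so that $\ln a$ grows like $t^{1-p}$, with $p$ depending on the potential and the initial data. Later accounts [3] support this with further computations and a scaling argument that they describe as nonrigorous. The same law is known as ``intermediate inflation'' [4], and was proved by Rendall [5] for a field rolling down a suitable fixed potential. There are also theorems on oscillating fields [6] and on broad classes of fixed potentials [7]. They do not cover the HLT model, where the expansion changes the potential and can feed energy into the field. Here we solve the late-time problem for this model. We find that the law fails for the potentials considered by HLT, and we identify the HH potentials for which it is true.

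We take a real field $\phi$ with $N$ components, and set $\hbar=4\pi G=1$, with unit speed of light. With cutoff $\Lambda=1/a$, the potential is $V=a^{-4}U(a,z)$, where $z=8\pi^{2}a^{2}|\phi|^{2}$. The HH eigenpotential with eigenvalue $b$ is $a^{b}w_{b}(z)$, which we normalize by
\begin{equation}
w_{b}(z)=\frac{N}{b-4}\left[M\left(\tfrac{b}{2}-2,q,z\right)-1\right]
=z+\left(\tfrac{b}{2}-1\right)\sum_{n\geq2}\frac{(b/2)_{n-2}}{(q+1)_{n-1}}\frac{z^{n}}{n!}.
\tag{1}
\end{equation}
Here $M$ is the Kummer function, $q=N/2$, and $(x)_{n}=x(x+1)\cdots(x+n-1)$. The series defines $w_{b}$ also at $b=4$. Asymptotic freedom means $b>0$, and $w_{2}=z$ is a mass term. Since the RG equation has been linearized, eigenpotentials can be superposed:
\begin{equation}
U(a,z)=\int a^{b}w_{b}(z)\,d\mu(b),\qquad g(a)=\int a^{b}\,d\mu(b).
\tag{2}
\end{equation}
The ``spectrum'' $\mu$ is a finite real measure with compact support in $b>0$, and $g$ is the coefficient of $z$ in $U$. Let $B$ be the top of the support of $\mu$, and $B_{1}$ the top after any atom at $b=2$ has been removed. We assume throughout that
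\begin{itemize}
\item[(i)] $B_{1}$ exists, $B_{1}\neq2$, and $(b-2)\,d\mu\geq0$ near $B_{1}$;
\item[(ii)] if $B_{1}<2$, any atom at $b=2$ is positive.
\end{itemize}
For a finite superposition, (i) says that $U$ is bounded below and is not a pure mass term, and (ii) excludes a dominant negative mass term. The potentials used in the numerical solutions of [1] satisfy both conditions. At large $a$ the symmetry is spontaneously broken when $B<2$, and the minimum is at $\phi=0$ when $B\geq2$.

The cosmological equations of HLT are
\begin{align}
\dot{H}&=\frac{k}{a^{2}}-|\dot{\phi}|^{2}+\frac{a}{3}\frac{\partial V}{\partial a},\nonumber\\
\ddot{\phi}&=-3H\dot{\phi}-\frac{\partial V}{\partial\phi},\tag{3}\\
H^{2}+\frac{k}{a^{2}}&=\frac{2}{3}\left(\frac{1}{2}|\dot{\phi}|^{2}+V\right),\nonumber
\end{align}
where $H=\dot{a}/a$ and $k=0,\pm1$. The last equation is a constraint, preserved by the first two. We call a solution \emph{trivial} if $\phi\equiv0$. We write $a\rightarrow\infty$ if the radius tends to infinity at the end, finite or infinite, of the maximal time interval of the solution. The sign $\sim$ means that a ratio tends to 1. There is a radius $a_{1}$, depending only on the potential, for which the following statements hold. They are proved in the appendices.

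\medskip
\noindent\textbf{1.} \emph{Let $B<2$. If $k=0$ or $+1$, no solution has $a\rightarrow\infty$. If $k=-1$, every solution that is expanding at some radius $a\geq a_{1}$ has $a\rightarrow\infty$ and $\dot{a}\rightarrow1$, so that $a\sim t$ and $H\sim1/t$.}

\medskip
\noindent\textbf{2.} \emph{Let $B\geq2$, and put $m(a)=4\pi\sqrt{|g(a)|}$. If $k=0$ or $-1$, every nontrivial solution that is expanding at some radius $a\geq a_{1}$ has $a\rightarrow\infty$. There is a constant $0<J<\infty$, depending on the solution, such that for every $\epsilon>0$}
\begin{equation}
H^{2}+\frac{k}{a^{2}}=\frac{2J}{3}\,\frac{m(a)}{a^{4}}\left[1+O(a^{-1+\epsilon})\right].
\tag{4}
\end{equation}
\emph{If $k=+1$, a solution with $a\rightarrow\infty$ does not exist for $B<4$, obeys $\dot{a}\leq a^{o(1)}$ for $B=4$, and obeys (4) for $B>4$.}

\medskip
\noindent\textbf{3.} \emph{Let $0<p<1$ and $\nu=4p/(1-p)$. Consider a nontrivial solution with $a\rightarrow\infty$, for any $k$. Then $\ln a$ is asymptotic to a positive multiple of $t^{1-p}$, as $t\rightarrow\infty$, if and only if, for some $A>0$,}
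\begin{equation}
B=8,\qquad \mu([8-x,8])\sim Ax^{\nu}\quad(x\rightarrow0^{+}).
\tag{5}
\end{equation}
\emph{In that case, with $h_{0}=(8\pi J/3)^{1/2}[A\,\Gamma(\nu+1)]^{1/4}$,}
\begin{equation}
\ln a\sim\left(\frac{h_{0}t}{1-p}\right)^{1-p},\qquad H\sim(1-p)^{p}\,h_{0}^{1-p}\,t^{-p}.
\tag{6}
\end{equation}

\medskip
Equation (4) describes a gas of $J$ quanta per comoving volume, each of mass $m/a$. This is what one would expect from the adiabatic invariant of an oscillating field [8], and particles of growing mass are a known way to slow the dilution of energy [9]. The work lies in showing that every such solution reaches the adiabatic regime, and that $J$ is neither zero nor infinite. The potential has an exponential wall that moves inward as the universe expands, and the direct energy estimate allows growth as fast as $\exp(\mathrm{const}\cdot a^{2})$. The flat case of statement 1 resembles the known recollapse in negative potentials [10]. It needs a separate argument, because $H$ need not be monotonic and the field can linger near the maximum at $\phi=0$.

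We can now settle the two examples of [1], both with $N=1$ and initial radius $a=1$. The first has $k=-1$ and $\mu=-0.3\,\delta_{1}$, where $\delta_{b}$ is a unit atom at $b$. By (1),
\[
U\geq0.1a\left(-3z+z^{2}/2\right)\geq-0.45a .
\]
Hence $\dot{a}^{2}\geq1-0.3/a$, and the expansion never stops. Statement 1 gives $tH\rightarrow1$, in place of the reported exponent $p=0.81$. The second has $k=0$ and $\mu=-0.3\,\delta_{1}+0.4\,\delta_{2}$, so that $g=0.4a^{2}-0.3a$ is positive and increasing for $a\geq1$. Statement 2 gives $tH\rightarrow2/3$, the law for dust, in place of $p=0.075$. (The passage from $a=1$ to $a_{1}$ is covered in Appendix B.) The reported exponents therefore do not describe the late-time solutions.

An arbitrarily weak addition to the first example does produce the law. For any $\gamma>0$ and $\nu>0$, take
\begin{equation}
U=0.1\,a\left[M\left(-\tfrac{3}{2},\tfrac{1}{2},z\right)-1\right]+\gamma\int_{4}^{8}(8-b)^{\nu-1}a^{b}w_{b}(z)\,db.
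\tag{7}
\end{equation}
This vanishes as $a\rightarrow0$ at fixed $z$. Its minimum is at nonzero field for small $a$, where $g=-0.3a+O(a^{4})$. The added term is nonnegative, so the bound $U\geq-0.45a$ persists. Thus, for $k=-1$, \emph{every} nontrivial solution that is expanding at $a=1$ obeys (6), with $A=\gamma/\nu$ and
\[
p=\frac{\nu}{\nu+4}.
\]

We add some consequences, and the limits of what has been shown.

1. No finite superposition gives intermediate inflation. For such a potential with $k=0$, integration of (4) gives $a\sim\mathrm{const}\cdot t^{4/(8-B)}$ for $2\leq B<8$. The Hubble parameter tends to a positive constant for $B=8$, and the radius diverges in finite time for $B>8$. Acceleration, in the sense $\dot{a}\rightarrow\infty$, occurs precisely when $B>4$.

2. Lasting acceleration requires the minimum of the potential to return to $\phi=0$. The field itself need not vanish. For $N=2$ the charge $a^{3}(\phi_{1}\dot{\phi}_{2}-\phi_{2}\dot{\phi}_{1})$ is conserved, and if it is nonzero the complex field is nonzero at all times.

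3. For $B<2$ and $k=0,+1$ we exclude $a\rightarrow\infty$, but do not decide between a final collapse and other fates. For $k=+1$ and $B\geq4$ we do not determine which initial data lead to $a\rightarrow\infty$.

4. Our statements concern the homogeneous equations (3), without other matter. As in [1], the linearized RG potential is used at all radii. Its validity at large $a$ is not established, and its use at large field has been disputed [11].

\bigskip
{\LARGE Appendix A: The potential at large radius}
\medskip

In what follows $c$ and $C$ are positive constants that may change from line to line, $o(1)$ refers to $a\rightarrow\infty$, and $a\geq a_{1}$ with $a_{1}$ large. We put $s=\ln a$, and $D=a\,\partial/\partial a$ at fixed $z$. Write
\[
U=gz+R,\qquad R=\sum_{n\geq2}g_{n}z^{n},\qquad
g_{n}=\frac{1}{(q+1)_{n-1}\,n!}\int a^{b}\,(b/2)_{n-2}\left(\tfrac{b}{2}-1\right)d\mu .
\]
The measure $(b/2-1)\,d\mu$ has top $B_{1}$ and is positive near it. The factor $(b/2)_{n-2}$ is positive and nondecreasing in $b$. For small $\delta>0$, the absolute contribution of $b\leq B_{1}-\delta$ is therefore $O(a^{-\delta/2})$ times that of $b>B_{1}-\delta/2$, uniformly in $n$. Hence $g_{n}>0$, and $\beta_{n}\equiv Dg_{n}/g_{n}\rightarrow B_{1}$ uniformly in $n$. The same argument shows that $g<0$ for $B<2$ and $g>0$ for $B\geq2$, with $Dg/g\rightarrow B$ and $D^{2}g/g\rightarrow B^{2}$. Thus, with $\beta=Dg/g$,
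\begin{equation}
\beta\rightarrow B,\qquad D\beta\rightarrow0,\qquad|g|=a^{B+o(1)},\qquad DR=(B_{1}+o(1))R,
\tag{A1}
\end{equation}
the last uniformly in $z$.

The formula for $g_{n}$ gives
\begin{equation}
g_{2}=\frac{(\beta-2)g}{2N+4},\qquad\frac{(n+1)g_{n+1}}{g_{n}}=\frac{n-2+\beta_{n}/2}{n+q}\quad(n\geq2).
\tag{A2}
\end{equation}
The second ratio lies between two positive constants and equals $1+O(1/n)$. It follows that $(n+1)g_{n+1}\leq g_{n}+Cg_{n+1}$, and that $cg_{2}n^{-C}\leq n!\,g_{n}\leq g_{2}C^{n}$. We also have $g_{2}\geq c$, because $\beta_{2}>0$. Summing the series, we obtain
\begin{equation}
2R\leq zR_{z}\leq(z+C)R,\qquad g_{2}z^{2}\leq R\leq Cg_{2}z^{2}e^{Cz},\qquad R\geq cz^{-C}e^{z}\ \ (z\geq1).
\tag{A3}
\end{equation}
For the last bound, use $g_{n}\geq c/(n+j)!$ with a fixed large integer $j$.

By (A2), $g_{2}\leq C|g|$ always, and $g_{2}\geq c|g|$ if $B<2$. In the latter case $|g|z^{2}\leq CR$ and $|g|z\leq R/2+C|g|$. In all cases, therefore,
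\begin{equation}
R+|g|z\leq C(U+C|g|),\qquad zU_{z}\leq zU+C(R+|g|z).
\tag{A4}
\end{equation}
Finally, define $T=DR-(\beta/2)(R+zR_{z})$. Since $R+zR_{z}\geq3R$ and $B_{1}\leq B$,
\begin{equation}
-C(1+z)R\leq T\leq-cR.
\tag{A5}
\end{equation}

\bigskip
{\LARGE Appendix B: A bound on the field}
\medskip

Let a prime denote $a\,d/dt$, so that $s^{\prime}=\dot{a}$. Introduce
\[
\chi=a\phi,\qquad\psi=a^{2}\dot{\phi},\qquad K=\tfrac{1}{2}|\psi|^{2},\qquad E=K+U,\qquad Q=\chi\cdot\psi .
\]
Then $z=8\pi^{2}|\chi|^{2}$ and $a\,\partial V/\partial a=a^{-4}(-4U+DU+2zU_{z})$. Equations (3) give
\begin{equation}
\chi^{\prime}=\psi+\dot{a}\chi,\qquad\psi^{\prime}=-\dot{a}\psi-\nabla_{\chi}U,\qquad\dot{a}^{2}+k=\frac{2E}{3a^{2}},
\tag{B1}
\end{equation}
\begin{equation}
Q^{\prime}=2K-2zU_{z},\qquad E^{\prime}=\dot{a}\,(DU-Q^{\prime}),\qquad3a^{2}(\dot{a})^{\prime}=-2E+DU-Q^{\prime}.
\tag{B2}
\end{equation}
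The first relation in (B2) is the virial identity, used for fixed potentials in [6,8]. By uniqueness, $\chi$ and $\psi$ vanish together only on the trivial solution.

By (A4) we can fix $C_{0}$ so that $\bar{E}=E+C_{0}|g|$ is bounded above and below by positive multiples of $K+R+|g|z+|g|$. Put $\lambda=\ln\bar{E}$, which exceeds 2 for large $a_{1}$. Then (A3) gives $z\leq\lambda+C\ln\lambda$. Where $\dot{a}\neq0$ we have $dE/ds=DU-2K+2zU_{z}$, and (A1) and (A4) give
\begin{equation}
-C\leq\frac{d\lambda}{ds}\leq2z+C\leq2\lambda+C\ln\lambda .
\tag{B3}
\end{equation}

An expanding solution therefore cannot become singular at finite radius. If $k=-1$, then $\dot{a}^{2}\geq1/2$ for $a\geq a_{1}$, since $U\geq0$ for $B\geq2$ and $U\geq-C|g|=-o(a^{2})$ for $B<2$. If $k=0$ and $B\geq2$, a nontrivial solution has $E>0$ and $dE/ds\geq-2E$, so that $\dot{a}$ is bounded away from zero on bounded ranges of $a$. In both cases the expansion continues and $a\rightarrow\infty$, as asserted in statements 1 and 2.

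In the three examples of the text, $(b-2)\,d\mu\geq0$ for all $b$. Then $g_{n}>0$ and $1\leq\beta_{n}\leq8$ at every radius, so (A3) holds on $1\leq a\leq a_{1}$. On this range $g$ and $Dg$ are bounded and $g_{2}\geq c$. Taking $\bar{E}=E+\mathrm{const}$, we again get $d\lambda/ds\leq C\lambda$. Together with the lower bounds on $\dot{a}$, which follow from $U\geq-0.45a$ or from $dE/ds\geq-2E$, this shows that the solutions reach $a_{1}$.

We now prove that, for any $k$, every solution with $a\rightarrow\infty$ satisfies
\begin{equation}
z=O(\ln a),\qquad\text{hence}\qquad|\phi|=O\big(a^{-1}\sqrt{\ln a}\big).
\tag{B4}
\end{equation}
Since $z\leq C\lambda$, this is immediate outside the region $\Omega=\{E>a^{B+3}\}$. Put $Y=3a^{2}\dot{a}$ and $P=Y+Q$. From (B1) and (B2),
\begin{equation}
P^{\prime}=2E+DU-6ka^{2}.
\tag{B5}
\end{equation}
In $\Omega$ we have $\bar{E}\sim E$, $K\leq(1+o(1))E$, and $Y^{2}\sim6a^{2}E$. In particular $Y\neq0$, and
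\begin{equation}
\left|\frac{dP}{ds}\right|\leq C|Y|,\qquad|Q|\leq0.6\,|\phi|\,|Y|,\qquad\frac{d|\phi|^{2}}{ds}=6\left(\frac{P}{Y}-1\right).
\tag{B6}
\end{equation}
Consider an interval in $\Omega$, starting at $t_{1}$, on which $Y>0$ and $|\phi|\leq1$. There $0.4\leq P/Y\leq1.6$, so that $d\ln P/ds\leq C$ and
\begin{equation}
Y\leq4\,Y(t_{1})\,[a/a(t_{1})]^{C}.
\tag{B7}
\end{equation}

Suppose first that the solution is outside $\Omega$ at arbitrarily late times. Each late excursion into $\Omega$ begins and ends at $E=a^{B+3}$, where $|\phi|<1$, and $Y$ has one sign during it. Equations (3) are invariant under time reversal, so we may take $Y>0$. As long as $|\phi|\leq1$, (B7) gives $E\leq Ca^{C}$, with constants independent of the excursion. Then $z\leq C\ln a$ and $|\phi|<1/2$. By continuity these bounds hold throughout the excursion, which proves (B4).

Suppose instead that the solution eventually stays in $\Omega$. Then $Y>0$, and we can use $s$ as the time. By (B3), $\ln\lambda=O(s)$, and hence $d(\lambda e^{-2s})/ds\leq Cse^{-2s}$. The positive function $\lambda e^{-2s}$ thus has a finite limit $\ell\geq0$.

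Assume $\ell>0$, so that $\ln Y\sim\ell e^{2s}/2$. Fix $0<\delta<1$. The integral of $Y$ up to $s-\delta$ is then $o(Y(s))$. By the lower bound in (B3), its integral over $[s-\delta,s]$ is at most $C\delta\,Y(s)$. Since $\delta$ is arbitrary, the first bound in (B6) gives $P/Y\rightarrow0$. The last relation in (B6) then gives $d|\phi|^{2}/ds\rightarrow-6$, which is impossible for a nonnegative quantity.

Hence $\ell=0$, so that $z=o(a^{2})$ and $\phi\rightarrow0$. Now (B7) applies from some time on, and (B4) follows.

\bigskip
{\LARGE Appendix C: Curvature and broken symmetry}
\medskip

In this appendix we consider a solution with $a\rightarrow\infty$, at late times. The virial identity can be written as $gz=E/2-Q^{\prime}/4-(R+zR_{z})/2$. Substituting this into $DU=\beta gz+DR$, we find
\begin{equation}
DU-Q^{\prime}=\frac{\beta}{2}E+T-\theta Q^{\prime},\qquad\theta=1+\frac{\beta}{4}.
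\tag{C1}
\end{equation}
Together with (B5), this shows that $Z=Y+\theta Q$ obeys
\begin{equation}
Z^{\prime}=\left(2+\frac{\beta}{2}\right)E+T-6ka^{2}+\frac{D\beta}{4}\,\dot{a}Q .
\tag{C2}
\end{equation}
We have $|\psi|^{2}\leq C(|E|+a^{2})\leq Ca^{2}(1+\dot{a}^{2})$. Thus (B4) gives $|Q|/a^{2}\leq|\phi||\psi|/a=o(1)(1+|\dot{a}|)$. For $F=Z/a^{2}$, we obtain from (C2) and the constraint
\begin{equation}
F=3\dot{a}+o(1)(1+|\dot{a}|),\qquad
F^{\prime}=\frac{3}{4}(B-4)(\dot{a}^{2}+k)+\frac{T}{a^{2}}+o(1)(1+\dot{a}^{2}).
\tag{C3}
\end{equation}
Recall that $T\leq0$.

\emph{Open universe, $B<2$.} Here $\dot{a}^{2}\geq1-o(1)$ and $\dot{a}>0$. Fix $\epsilon>0$. At late times, $F\geq3+\epsilon$ implies $\dot{a}\geq1+\epsilon/4$, and then $dF/ds$ is less than a negative constant. Hence $\limsup F\leq3$, and $\dot{a}\rightarrow1$.

\emph{Closed universe, $B<4$.} Here $F^{\prime}\leq-c(1+\dot{a}^{2})\leq-cs^{\prime}$, so that $F\rightarrow-\infty$. Then $\dot{a}<0$ at all late times, which contradicts $a\rightarrow\infty$.

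\emph{Closed universe, $B=4$.} Wherever $F\geq3$, we have $\dot{a}>1/2$ and $dF/ds\leq o(1)F$. Hence $F\leq a^{o(1)}$ and $\dot{a}\leq a^{o(1)}$.

\emph{Closed universe, $B>4$.} In the strip $|F|\leq6$, $\dot{a}$ is bounded and $E\leq Ca^{2}$. Thus $z\leq E/g\rightarrow0$, and $|T|\leq Cgz^{2}\leq CzE=o(a^{2})$. It follows that $F^{\prime}\geq c(1+\dot{a}^{2})\geq c|s^{\prime}|$ in the strip. The strip can therefore be crossed only upward, and $s$ changes by a bounded amount inside it. The solution cannot remain below the strip, where $\dot{a}<0$. Hence eventually $F>6$ and $\dot{a}\geq1$. We use this in Appendix D.

\emph{Flat universe, $B<2$.} The trivial solution is static, so ours is nontrivial. With $m=4\pi\sqrt{|g|}$ we have $U=-m^{2}|\chi|^{2}/2+R$. Define
\[
d\tau=\frac{m}{a}\,dt,\qquad v=\frac{\psi}{m},\qquad h=\frac{\dot{a}}{m}=\frac{ds}{d\tau},\qquad\mathcal{E}=\frac{E}{m^{2}}=\frac{3}{2}a^{2}h^{2}\geq0 .
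\]
Then $|v|^{2}\leq2\mathcal{E}+|\chi|^{2}$, and
\begin{equation}
\frac{d\chi}{d\tau}=v+h\chi,\qquad\frac{dv}{d\tau}=\chi-\frac{\nabla_{\chi}R}{m^{2}}-\left(1+\frac{\beta}{2}\right)hv .
\tag{C4}
\end{equation}
Let $\Phi=Z/(am)=3ah+\theta\,\chi\cdot v/a$. By (C2),
\[
a\frac{d\Phi}{d\tau}=-\frac{\beta}{2}\mathcal{E}+\frac{T}{m^{2}}+O(|h||\chi||v|).
\]
By (A3) and (A5), $T/m^{2}\leq-c|\chi|^{4}$. By (B4),
\[
|h||\chi||v|\leq C|\phi|\,\mathcal{E}+\frac{C}{a}\sqrt{\mathcal{E}}\,|\chi|^{2}=o(1)\left(\mathcal{E}+|\chi|^{4}\right),
\]
and also $|\phi||\chi|\rightarrow0$. Therefore
\begin{equation}
\frac{d\Phi}{d\tau}\leq-\frac{c}{a}\left(\mathcal{E}+|\chi|^{4}\right),\qquad
\Phi=\operatorname{sgn}(h)\sqrt{6\mathcal{E}}+o(1)\big(1+\sqrt{\mathcal{E}}\big).
\tag{C5}
\end{equation}
If $\Phi$ became negative, it would stay below a negative constant. This would force $h<0$ at all late times, contrary to $a\rightarrow\infty$. Thus $\Phi$ is nonnegative and nonincreasing. It follows that $\mathcal{E}$ is bounded and $h\rightarrow0$, that $\chi$ and $v$ are bounded by (A4), and that
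\begin{equation}
\int\left(\mathcal{E}+|\chi|^{4}\right)\frac{d\tau}{a}<\infty .
\tag{C6}
\end{equation}

To control the time spent near $\phi=0$, put $r^{2}=|\chi|^{2}+|v|^{2}>0$ and $\Xi=\chi\cdot v/r$. This function is homogeneous of degree one in $(\chi,v)$, and has a bounded gradient. Along the linear flow $d\chi/d\tau=v$, $dv/d\tau=\chi$, its derivative is
\[
r-\frac{2(\chi\cdot v)^{2}}{r^{3}}\geq\frac{r}{2}.
\]
By (A3), the remaining terms in (C4) are $O(|h|r+r^{3})$. Hence
\[
\frac{d}{d\tau}\frac{\Xi}{a}\geq\frac{1}{a}\left(\frac{r}{2}-C|h|r-Cr^{3}\right)\geq\frac{1}{a}\left(\frac{r}{4}-Cr^{4}\right).
\]
Now $r^{4}\leq C(\mathcal{E}+|\chi|^{4})$, and $\Xi/a$ is bounded. Thus (C6) implies $\int r\,d\tau/a<\infty$. But $\mathcal{E}\leq Cr^{2}$, so that $|ds/d\tau|=|h|\leq Cr/a$. Hence $s$ is bounded, a contradiction. This completes the proof of statement 1.

\bigskip
{\LARGE Appendix D: The expansion law}
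\medskip

Let $B\geq2$, and consider a nontrivial solution with $a\rightarrow\infty$. Suppose $k\leq0$, or $k=+1$ and $B>4$. By the constraint and Appendix C, at late times
\[
\dot{a}>0,\qquad0<E\leq Ca^{2}\dot{a}^{2},\qquad\dot{a}\leq1+\sqrt{E}/a .
\]
All three terms of $E=K+m^{2}|\chi|^{2}/2+R$ are nonnegative. Hence $|Q|\leq E/m$ and $|Q|\leq a|\phi|\sqrt{2E}$. Using (A1) and (B4), we get
\begin{equation}
\frac{\dot{a}|Q|}{E}\leq\frac{1}{m}+\sqrt{2}\,|\phi|\leq a^{-1+o(1)} .
\tag{D1}
\end{equation}
Moreover, (A3) and (B2) give $|E^{\prime}|\leq C(1+z)\dot{a}E$ and $|(\dot{a})^{\prime}|\leq C(1+z)\dot{a}^{2}$.

Consider the corrected adiabatic invariant
\[
I=\ln\frac{E}{m}+\frac{\theta\dot{a}Q}{E}.
\]
Since $m^{\prime}/m=\beta\dot{a}/2$, (B2) and (C1) give the exact identity $I^{\prime}=\dot{a}T/E+Q\,(\theta\dot{a}/E)^{\prime}$. The preceding bounds, with $z=O(\ln a)$, then yield
\begin{equation}
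\frac{dI}{ds}=\frac{T}{E}+O\!\left((1+z)\frac{\dot{a}|Q|}{E}\right)=\frac{T}{E}+O(a^{-1+\epsilon}).
\tag{D2}
\end{equation}
The error is integrable in $s$ for $\epsilon<1$, and $T\leq0$. Thus $I$ is bounded above, and $E\leq Cm$ by (D1). This gives $z\leq E/g\leq C/m$. By (A3) and (A5),
\[
\frac{|T|}{E}\leq\frac{Cgz^{2}}{E}\leq Cz\leq\frac{C}{m}=O(a^{-1+\epsilon}).
\]
Hence $dI/ds=O(a^{-1+\epsilon})$, and $I$ converges to a finite limit, which we call $\ln J$. We conclude that $E=Jm[1+O(a^{-1+\epsilon})]$. By the constraint, this is (4). This completes the proof of statement 2.

\bigskip
{\LARGE Appendix E: The exponent}
\medskip

We use two classical results [12]. Karamata's theorem states that, for a finite positive measure $\sigma$ on $[0,\infty)$ and $A,\nu>0$,
\[
\sigma([0,x])\sim Ax^{\nu}\ \ (x\rightarrow0^{+})\quad\Longleftrightarrow\quad\int e^{-xs}\,d\sigma(x)\sim A\,\Gamma(\nu+1)\,s^{-\nu}\ \ (s\rightarrow\infty).
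\]
The monotone density theorem states that, if $f$ is monotonic and $\int^{s}f\sim\kappa s^{\alpha}$ as $s\rightarrow\infty$, with $\kappa,\alpha>0$, then $f\sim\kappa\alpha s^{\alpha-1}$.

Suppose $\ln a$ is asymptotic to a positive multiple of $t^{1-p}$. Then $a$ grows faster than any power of $t$. Statements 1 and 2 leave only the cases in which (4) holds. If $B<8$, (4) and (A1) give $H\leq a^{-c}$, so that $a$ grows at most like a power. If $B>8$, they give $H\geq a^{c}$, so that $a$ diverges in finite time. Hence $B=8$ is necessary.

Now let $B=8$. Restrict $\mu$ to a neighborhood of 8 in which it is positive, and let $\sigma$ be its image under $x=8-b$. The transform $L(s)=\int e^{-xs}d\sigma(x)$ is nonincreasing, and equals $e^{-o(s)}$ because $0$ is in the support of $\sigma$. The rest of $\mu$ makes an exponentially small contribution to $g/a^{8}$, so that $g\sim a^{8}L(s)$. The curvature term in (4) is negligible, and
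\begin{equation}
\frac{ds}{dt}=H\sim\left(\frac{8\pi J}{3}\right)^{1/2}L(s)^{1/4},\qquad
t\sim\left(\frac{3}{8\pi J}\right)^{1/2}\int^{s}L^{-1/4}.
\tag{E1}
\end{equation}

If (5) holds, Karamata's theorem gives $H\sim h_{0}s^{-\nu/4}$. Since $1+\nu/4=1/(1-p)$, integration gives $t\sim(1-p)s^{1/(1-p)}/h_{0}$, and (6) follows.

Conversely, suppose $t$ is asymptotic to a positive multiple of $s^{1/(1-p)}$. The monotone density theorem, applied to $L^{-1/4}$ in (E1), shows that $L$ is asymptotic to a positive multiple of $s^{-\nu}$. Karamata's theorem then gives (5). This proves statement 3.

\bigskip
{\LARGE References}
\medskip

\noindent[1] K. Huang, H.-B. Low, and R.-S. Tung, arXiv:1011.4012 (2010).

\noindent[2] K. Halpern and K. Huang, \textit{Phys. Rev. Lett.} \textbf{74}, 3526 (1995); \textit{Phys. Rev. D} \textbf{53}, 3252 (1996); V. Periwal, \textit{Mod. Phys. Lett. A} \textbf{11}, 2915 (1996).

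\noindent[3] K. Huang, H.-B. Low, and R.-S. Tung, \textit{Class. Quantum Grav.} \textbf{29}, 155014 (2012), arXiv:1106.5282; K. Huang, arXiv:1309.5707 (2013).

\noindent[4] J.D. Barrow, \textit{Phys. Lett. B} \textbf{235}, 40 (1990); A.G. Muslimov, \textit{Class. Quantum Grav.} \textbf{7}, 231 (1990).

\noindent[5] A.D. Rendall, \textit{Class. Quantum Grav.} \textbf{22}, 1655 (2005).

\noindent[6] A.D. Rendall, \textit{Class. Quantum Grav.} \textbf{24}, 667 (2007), arXiv:gr-qc/0611088.

\noindent[7] J. Miritzis, \textit{Class. Quantum Grav.} \textbf{20}, 2981 (2003); R. Giamb\`{o}, F. Giannoni, and G. Magli, arXiv:0802.0157 (2008); G. Leon, A. Kozak, and C. Michea, arXiv:2604.11987 (2026).

\noindent[8] M.S. Turner, \textit{Phys. Rev. D} \textbf{28}, 1243 (1983); E. Mass\'{o}, F. Rota, and G. Zsembinszki, arXiv:astro-ph/0501381 (2005).

\noindent[9] G.W. Anderson and S.M. Carroll, arXiv:astro-ph/9711288 (1997).

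\noindent[10] G. Felder, A. Frolov, L. Kofman, and A. Linde, \textit{Phys. Rev. D} \textbf{66}, 023507 (2002).

\noindent[11] T.R. Morris, \textit{Phys. Rev. Lett.} \textbf{77}, 1658 (1996); I.H. Bridle and T.R. Morris, \textit{Phys. Rev. D} \textbf{94}, 065040 (2016), arXiv:1605.06075.

\noindent[12] W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. XIII.5.

\end{document}
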